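\documentclass[12pt,a4paper]{amsart}
\usepackage[english]{babel}
\usepackage{a4wide,amssymb,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corol}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defin}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[thm]{Remark}
\newenvironment{remark}{\begin{rema}}{\hfill$\triangle$\end{rema}}

\newcommand{\cO}{\mathcal O}
\newcommand{\cF}{\mathcal F}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fE}{\mathfrak E}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fV}{\mathfrak V}
\newcommand{\fW}{\mathfrak W}
\newcommand{\g}{\mathfrak g}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title[Principal Higgs bundles and pullback to curves]
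{A short proof of the Miyaoka-type criterion\\ for principal Higgs bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bruzzo and Gra\~na Otero proved that a semistable principal Higgs bundle
$(E,\phi)$ with $c_2(\Ad(E))=0$ stays semistable on every curve, and that
dominant characters then give nef line bundles on its schemes of Higgs
reductions. We give a short algebraic proof. The only theorems on Higgs bundles
it uses are Bogomolov's inequality on surfaces and the Mehta--Ramanathan
theorem. The main step is one elementary transformation along a fraction of the
given curve.

Their theorem also states that the nefness condition implies semistability on
every curve. We show that this implication is false as stated, by an example on
the surface of lines of a quartic double solid, and we prove it in a corrected
form.
\end{abstract}

\maketitle

\section{Introduction}

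Miyaoka \cite{Mi} showed that the semistability of a vector bundle on a curve
can be read off the numerical effectiveness of one divisor class on its
projectivization. His criterion was later carried over to Higgs bundles, to
principal bundles, and to bases of higher dimension \cite{BH,BB}. Theorem 4.7
of Bruzzo and Gra\~na Otero \cite{BG} combines these extensions. Roughly, it
compares three properties of a principal Higgs bundle $\fE=(E,\phi)$:
(i) certain line bundles on the schemes of Higgs reductions of $\fE$ are nef;
(ii) the pullback of $\fE$ to every curve is semistable; (iii) $\fE$ is
semistable and $c_2(\Ad(E))=0$. It states that (iii) implies (i) and (ii), and
that these two are equivalent.

The deep part is (iii)$\Rightarrow$(ii). In \cite{BG} it is reduced, by a lemma
of Anchouche and Biswas \cite{AB}, to the case of Higgs vector bundles treated
in \cite{BH}. The shortest earlier route known to us, recalled in the
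introduction of \cite{Hu}, goes through Simpson's structure theorem
\cite[Thm.~2 and Cor.~3.10]{Si2}, by which the adjoint bundle is an iterated
extension of Higgs bundles with harmonic metrics. Besides Bogomolov's inequality
and the Mehta--Ramanathan theorem, that theorem needs both directions of the
nonabelian Hodge correspondence, their extension to semistable objects, and the
Lefschetz theorem for fundamental groups. Langer \cite{La1,La2} obtained results
of this kind algebraically, by Higgs--de Rham sequences in positive
characteristic. Both approaches establish that the Jordan--H\"older factors are
locally free.

In this paper we show that the first two ingredients are enough. We need no
metric or flat connection, no local freeness theorem, and no description of the
equality case of Bogomolov's inequality. The idea is the following. A pencil
joining the given curve $C$ to a general complete intersection curve sweeps out
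a surface in which $C$ lies in a fibre. Modifying a Higgs bundle $V$ along $C$
does not affect the general fibre, so the discriminant stays nonnegative. If $Q$
is a Higgs quotient of $V_{|C}$, the modification by $Q$ along $\frac1mC$ changes
the discriminant by a positive multiple of
\[
\tfrac1m\bigl(\mu(Q)-\mu(V_{|C})\bigr)+O\bigl(\tfrac1{m^2}\bigr).
\]
If the discriminant was zero, this forces $\mu(Q)\ge\mu(V_{|C})$. This argument
is given in Section~\ref{vector}. It also yields the tensor product theorem,
which is what one needs to pass to principal bundles in
Sections~\ref{principal} and~\ref{higher}. The main result is
Theorem~\ref{main}.

One implication of \cite[Thm.~4.7]{BG} has to be corrected. The proof of
(i)$\Rightarrow$(ii) given there assumes that the scheme of Higgs reductions
commutes with pullback, and Huang \cite[Remark 1.2]{Hu} observed that it does
not. In the Appendix (Section~\ref{appendix}) we show that the implication
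itself, which is still quoted in \cite{BG2}, is false. It becomes true if
nefness is tested on the integral curves of the $1$-form defining that scheme,
and not only on the curves in its zero locus. We prove this corrected
equivalence, and all the other assertions of \cite[Thm.~4.7]{BG} exactly as
stated there. When the base is a curve, or the Higgs field is zero, no
correction is needed.

The techniques we combine are classical. Elementary transformations are played
against Bogomolov's inequality in his restriction theorem \cite[\S7.3]{HL}, and,
along fibres, in Friedman's work on elliptic surfaces \cite[Ch.~8]{Fr}; these
are the closest precedents of our argument. Realizing fractional modifications
on a ramified cover is standard for parabolic bundles \cite{Bi}. The origin of
each auxiliary lemma is indicated where it is proved.

\section{Semistable Higgs vector bundles}\label{vector}

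Unless otherwise stated, varieties are complex, smooth, connected and
projective. A Higgs sheaf $\fV=(V,\phi)$ on $X$ consists of a torsion-free sheaf
$V$ and a morphism $\phi\colon V\to V\otimes\Omega^1_X$ with
$\phi\wedge\phi=0$. (Semi)stability means slope (semi)stability, tested on the
$\phi$-invariant subsheaves of smaller positive rank. The Higgs field of a
pullback by $f\colon Y\to X$, and in particular of a restriction, is always
composed with $df\colon f^*\Omega^1_X\to\Omega^1_Y$. If $V$ has rank $r$ we set
\[
\Delta(V)=2r\,c_2(V)-(r-1)\,c_1(V)^2=c_1(V)^2-2r\ch_2(V).
\]
We use the following two standard results.

\smallskip
\noindent\textbf{(B)} \emph{If a Higgs bundle $\fV$ on a surface is stable with
respect to an ample divisor, then $\Delta(V)\ge0$.} See
\cite[Thm.~1 and Prop.~3.4]{Si1}, or \cite{La1} for an algebraic proof.

\smallskip
\noindent\textbf{(MR)} \emph{Let $H$ be an ample divisor on a variety of
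dimension at least two, and $\fV$ an $H$-semistable Higgs sheaf. For $d$
sufficiently large and divisible, the restriction of $\fV$ to a general member
of $|dH|$ is semistable.} See \cite[Lemma 3.7]{Si2}, or apply
\cite[Thm.~5.22]{GKPT} to the Jordan--H\"older factors.

\smallskip
By iterating (MR), finitely many semistable Higgs sheaves restrict to semistable
Higgs bundles on a suitable smooth complete intersection curve. The degrees of
its equations may be taken arbitrarily large, and the curve may be chosen to
meet a given dense open set.

\subsection{Surfaces}
On a surface we also use the slope $\mu_F$ defined by a nef divisor $F$. The
slopes of the subsheaves of a given sheaf are bounded above and have bounded
denominators. So, as usual, there is a largest Higgs subsheaf of maximal slope,
and it is saturated. If $F$ is a smooth curve and a Higgs bundle $\fV$ is
semistable on $F$, then $\fV$ is $F$-semistable, because a saturated Higgs
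subsheaf of $\fV$ restricts to a Higgs subsheaf of $\fV_{|F}$.

The next two lemmas are routine; compare \cite[Lemma 3.3]{BH} for the first, and
the relative Bogomolov inequality of \cite{Mo} for the second.

\begin{lemma}\label{galois}
{\rm(a)} Let $F$ be a nef divisor on a surface $S$, and let $\pi\colon Y\to S$
be the minimal resolution of the normalization of $S$ in a finite Galois
extension of $\C(S)$. If a Higgs bundle $\fV$ is $F$-semistable, then
$\pi^*\fV$ is $\pi^*F$-semistable.

{\rm(b)} If $\pi$ is a nonconstant morphism of curves, a Higgs bundle $\fV$ is
semistable exactly when $\pi^*\fV$ is.
\end{lemma}

\begin{proof}
(a) The Galois group acts on $Y$ and preserves the largest Higgs subsheaf
$W'\subset\pi^*V$ of maximal slope. Hence $W'$ agrees generically with $\pi^*W$
for a saturated subsheaf $W\subset V$, which is $\phi$-invariant since $d\pi$ is
generically invertible. Away from finitely many points of $S$ the sheaf $W$ is
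a subbundle, and there $W'=\pi^*W$. As $\pi^*F$ has degree zero on contracted
curves, $\mu(W')=\deg\pi\cdot\mu(W)\le\mu(\pi^*V)$.

(b) A destabilizing subbundle pulls back to a destabilizing one. For the other
direction we may therefore pass to the Galois closure, and argue as in (a).
\end{proof}

\begin{lemma}\label{nefbog}
Let $F$ be a nef divisor on a surface, not numerically trivial. Every
$F$-semistable Higgs sheaf $\fV$ satisfies $\Delta(V)\ge0$.
\end{lemma}

\begin{proof}
Let $r$ be the rank. Suppose first that $\fV$ is $F$-stable. Since
$\Delta(V^{**})\le\Delta(V)$, we may assume $V$ locally free. Fix an ample
divisor $H$. For Higgs subsheaves $W$ of smaller rank we have
$\mu_F(W)\le\mu_F(V)-1/r^2$, while $\mu_H(W)$ is bounded above. So $\fV$ is
stable for the ample divisor $H+kF$ when $k\gg0$, and (B) applies.

Otherwise $\fV$ is an extension of $F$-semistable Higgs sheaves $\fV_1,\fV_2$ of
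equal slopes and of ranks $r_1,r_2<r$. The class
$\xi=c_1(V_1)/r_1-c_1(V_2)/r_2$ is orthogonal to $F$, so $\xi^2\le0$ by the
Hodge index theorem. We conclude by induction on the rank, since
\[
\frac{\Delta(V)}r=\frac{\Delta(V_1)}{r_1}+\frac{\Delta(V_2)}{r_2}
-\frac{r_1r_2}r\,\xi^2 .\qedhere
\]
\end{proof}

We come to the main step.

\begin{prop}\label{key}
Let $B$ and $C$ be disjoint smooth curves on a surface $S$, with $B$ nef, and
let $\fV$ be a Higgs bundle on $S$ with $\Delta(V)=0$. If $\fV_{|B}$ is
semistable, so is $\fV_{|C}$.
\end{prop}

\begin{proof}
Let $r$ be the rank of $V$, and let $Q$ be a Higgs quotient bundle of
$\fV_{|C}$ of rank $s>0$. Fix $m\ge2$. Cover $S$ by finitely many open sets on
which $C$ has an equation, and adjoin to $\C(S)$ the $m$-th roots of these
equations. We obtain a morphism $\pi\colon Y\to S$ as in Lemma~\ref{galois}, of
some degree $e$, such that $\pi^*C=mD$ for an effective divisor $D$, possibly
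nonreduced. Let $Q_D$ be the pullback of $Q$ by $D\to C$, and define $V'$ by
\[
0\to V'\to\pi^*V\to Q_D\to0 .
\]

We claim that $V'$ is a Higgs subsheaf of $\pi^*\fV$. In local coordinates
$(z,t)$ with $C=\{z=0\}$, write $\phi=\phi_z\,dz+\phi_t\,dt$. The endomorphism
$\phi_t$ preserves the kernel of $V_{|C}\to Q$, so $\pi^*\phi_t$ preserves $V'$.
If $w$ is a local equation of $D$, then $\pi^*z$ is a unit times $w^m$, and so
$\pi^*dz$ is divisible by $w$. Since $w\,\pi^*V\subset V'$, the term
$\pi^*(\phi_z\,dz)$ maps all of $\pi^*V$ into $V'\otimes\Omega^1_Y$. This proves
the claim.

By Lemma~\ref{galois}, $\pi^*\fV$ is $\pi^*B$-semistable. Its Higgs subsheaf
$V'$ has the same slope, because $D\cdot\pi^*B=0$, and is therefore semistable
too. Lemma~\ref{nefbog} gives $\Delta(V')\ge0$.

On the other hand, Riemann--Roch on $D$ gives
$\chi(Q_D)=s\chi(\cO_D)+\deg Q_D$. So, as a sheaf on $Y$, $Q_D$ has $c_1=sD$ and
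$\ch_2=\deg Q_D-\frac s2D^2$. It follows that
\[
\Delta(V')=e\,\Delta(V)+2\bigl(r\deg Q_D-s\,\pi^*c_1(V)\cdot D\bigr)-s(r-s)D^2 .
\]
Using $\Delta(V)=0$, $\pi_*D=\frac emC$ and $D^2=\frac e{m^2}C^2$, we get
\[
0\le\frac me\,\Delta(V')
=2rs\bigl(\mu(Q)-\mu(V_{|C})\bigr)-\frac{s(r-s)}m\,C^2 .
\]
Letting $m\to\infty$ yields $\mu(Q)\ge\mu(V_{|C})$.
\end{proof}

\subsection{Varieties of any dimension}

\begin{thm}\label{vb}
Let $\fV$ be a semistable Higgs bundle on a polarized variety $(X,H)$, with
$\Delta(V)=0$ in $H^4(X,\R)$. Then $f^*\fV$ is semistable for every morphism
$f\colon C\to X$ from a curve.
\end{thm}

\begin{proof}
If $f$ is constant, $f^*\fV$ is trivial. If $X$ is a curve and $f$ is not
constant, Lemma~\ref{galois}(b) applies. So let $n=\dim X\ge2$, and let $f$ be
nonconstant.

By (MR), $\fV$ is semistable on a smooth curve $B$ cut out transversally by
sections $s_i\in H^0(\cO_X(d_iH))$, $1\le i\le n-1$. We take the $d_i$ so large
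that the sheaves $\mathcal I_{f(C)}(d_iH)$ are globally generated. General
sections $t_i$ of these sheaves then cut out a one-dimensional scheme
$B_0\supset f(C)$. Consider
\[
Z=\{us_i+vt_i=0,\ 1\le i\le n-1\}\subset X\times\PP^1 ,
\]
whose fibres over $0=(0:1)$ and $\infty=(1:0)$ are $B_0$ and $B$. By
transversality, $Z$ is a smooth surface along $B$.

Let $Z'$ be an irreducible component of $Z$ containing $f(C)\times\{0\}$. It has
dimension at least two, so it is not contained in the fibre $B_0$, and it maps
onto $\PP^1$. Thus it meets the connected curve $B$, and coincides with $Z$
near $B$. Take a resolution $S\to Z'$ which is an isomorphism near $B$. Some
irreducible curve $C'\subset S$ maps onto $f(C)\times\{0\}$, and after blowing
up points over $0$ we may assume that $C'$ is smooth.

The curve $B$ is a fibre of $S\to\PP^1$, so it is nef, and it is disjoint from
$C'$. The pullback of $V$ to $S$ has zero discriminant. By
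Proposition~\ref{key}, the pullback of $\fV$ to $C'$ is semistable. Both $C'$
and $C$ cover the normalization of $f(C)$, so Lemma~\ref{galois}(b) ends the
proof.
\end{proof}

The tensor product theorem on curves \cite[Cor.~3.8]{Si2} is a special case.

\begin{corol}\label{tensor}
If $\fV$ and $\fW$ are semistable Higgs bundles on a curve $B$, so is
$\fV\otimes\fW$.
\end{corol}

\begin{proof}
On the curves $B\times\{b\}$ and $\{b\}\times B$, the Higgs bundle
$\fV\boxtimes\fW$ is a sum of copies of $\fV$ and of $\fW$, respectively. So it
is semistable with respect to each of these divisors, hence with respect to
their sum, which is ample on $B\times B$. Its Chern character has the form
$(r+\alpha)(s+\beta)$ with $\alpha^2=\beta^2=0$, so its discriminant is
$(s\alpha+r\beta)^2-2rs\,\alpha\beta=0$. Apply Theorem~\ref{vb} to the diagonal.
\end{proof}

\section{Principal Higgs bundles}\label{principal}

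We keep the notation of \cite{BG}. Let $G$ be a connected reductive group with
Lie algebra $\g$. A principal Higgs $G$-bundle $\fE=(E,\phi)$ on $X$ consists of
a principal $G$-bundle $E$ and a section $\phi$ of $\Ad(E)\otimes\Omega^1_X$
with $[\phi,\phi]=0$. The operator $[\phi,\cdot\,]$ makes $\Ad(E)$ into a Higgs
vector bundle $\Ad(\fE)$. We fix a nondegenerate invariant symmetric form on
$\g$. It identifies $\Ad(\fE)$ with its dual; in particular $c_1(\Ad(E))=0$ in
$H^2(X,\R)$.

Let $P\subset G$ be a parabolic subgroup and $\pi_P\colon E/P\to X$ the
projection. The vertical tangent bundle $T_{E/P,X}$ is a quotient of
$\pi_P^*\Ad(E)$, so $\phi$ induces a $1$-form $\eta(\phi)$ on $E/P$ with values
in $T_{E/P,X}$. Its zero scheme $\fR_P(\fE)$ is the \emph{scheme of Higgs
reductions}. A section $\sigma$ of $\pi_P$ over an open set defines a $P$-bundle
$E_\sigma$ there, and $\sigma^*T_{E/P,X}=\Ad(E)/\Ad(E_\sigma)$. One calls
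$\sigma$ a \emph{Higgs reduction} if $\phi$ takes values in $\Ad(E_\sigma)$,
that is, if $\sigma$ maps into $\fR_P(\fE)$.

\begin{defin}
Let $X$ be polarized. Then $\fE$ is semistable if
$\deg\sigma^*T_{E/P,X}\ge0$ for all Higgs reductions $\sigma$ to proper
parabolic subgroups $P$ that are defined outside a closed set of codimension at
least two.
\end{defin}

Each character $\chi$ of $P$ gives a line bundle $L_\chi=E\times_\chi\C$ on
$E/P$. The character is \emph{dominant} if it is a nonnegative combination of
the fundamental weights; then $L_\chi^*$ is nef on the fibres of $\pi_P$.

\begin{defin}\label{integral}
An integral curve of $\eta(\phi)$ is a morphism $g\colon C\to E/P$ from a curve
such that the pulled-back $1$-form
$g^*\eta(\phi)\in H^0(C,g^*T_{E/P,X}\otimes\Omega^1_C)$ is zero.
\end{defin}

Every curve mapping into $\fR_P(\fE)$ is integral, but there may be others. The
next statement rests on Ramanathan's description of dominant characters
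\cite[Lemma 2.1]{Ra}.

\begin{prop}\label{criterion}
All pullbacks of $\fE$ to curves are semistable if and only if
$\deg g^*L_\chi^*\ge0$ for all parabolic subgroups $P$, all nontrivial dominant
characters $\chi$ of $P$, and all integral curves $g\colon C\to E/P$.
\end{prop}

\begin{proof}
Given $f\colon C\to X$, the reductions $\sigma$ of $f^*E$ to $P$ are the lifts
$g\colon C\to E/P$ of $f$, and $\sigma^*T_{f^*E/P,C}=g^*T_{E/P,X}$. The Higgs
field of $f^*\fE$ projects to the section $g^*\eta(\phi)$ of
$g^*T_{E/P,X}\otimes\Omega^1_C$. So $\sigma$ is a Higgs reduction exactly when
$g$ is integral. Moreover $\det T_{E/P,X}=L^*_{\delta_P}$, where the dominant
character $\delta_P$ is the sum of the roots of the unipotent radical of $P$.
Hence all pullbacks are semistable if and only if the stated inequalities hold
for the characters $\delta_P$.

Assume that they do. If $P_j$ runs over the maximal parabolic subgroups
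containing $P$, each $\delta_{P_j}$ is a positive multiple of the corresponding
fundamental weight. So any dominant character of $P$ can be written
$\chi=\sum a_j\delta_{P_j}$ with rational $a_j\ge0$. An integral curve $g$ in
$E/P$ projects to integral curves $g_j$ in $E/P_j$, and
$\deg g^*L_\chi^*=\sum a_j\deg g_j^*L^*_{\delta_{P_j}}\ge0$.
\end{proof}

\section{The higher-dimensional criterion}\label{higher}

Let $X$ be a polarized variety of any dimension. The following lemma is due to
Anchouche and Biswas \cite[Lemma 4.7]{AB}. We derive it from
Corollary~\ref{tensor} by the argument of Atiyah and Bott \cite[\S10]{AtB}.

\begin{lemma}\label{adjoint}
The semistability of $\fE$ is equivalent to that of $\Ad(\fE)$.
\end{lemma}

\begin{proof}
Write $A=\Ad(E)$. For a Higgs reduction $\sigma$, the bundle $\Ad(E_\sigma)$
extends to a saturated Higgs subsheaf of $A$. If $\Ad(\fE)$ is semistable, the
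quotient has nonnegative degree, so $\fE$ is semistable.

Suppose now that $\Ad(\fE)$ is not semistable. For $a\in\Q$, let $A^a$ be the
largest term of its Harder--Narasimhan filtration whose factors all have slope
at least $a$, and let $A^+=\bigcup_{a>0}A^a$. Since $\deg A=0$, we have
$\deg(A/A^0)<0$. Self-duality gives $A^0=(A^+)^\perp$. The centre $\mathfrak z$
of $\g$ defines a trivial Higgs subbundle of $A$, which must lie in $A^0$.
Furthermore,
\begin{equation}\label{bracket}
[A^a,A^b]\subset A^{a+b}.
\end{equation}
Indeed, by the Jacobi identity the bracket $A^a\otimes A^b\to A/A^{a+b}$
respects the Higgs fields. If it were nonzero, by (MR) it would stay nonzero on
a complete intersection curve on which all Harder--Narasimhan factors are
locally free and semistable. By Corollary~\ref{tensor}, on that curve the source
is an iterated extension of semistable Higgs bundles whose slopes exceed those
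of all factors of the target. This is impossible.

Let $U$ be the open set where all $A^a$ are subbundles; its complement has
codimension at least two. Take $x\in U$ and identify $A_x$ with $\g$. By
\eqref{bracket}, $A^+_x$ is a subalgebra consisting of ad-nilpotent elements. By
Engel's theorem it is solvable, so it lies in a Borel subalgebra $\fb$. Its
elements are ad-nilpotent and orthogonal to $\mathfrak z$, so they lie in
$[\fb,\fb]$. Hence the subalgebra $A^0_x$ contains $[\fb,\fb]^\perp=\fb$, and is
parabolic.

Parabolic subalgebras of a given dimension form finitely many closed orbits in a
Grassmannian, so the conjugacy class of $A^0_x$ is constant on $U$. Thus
$A^0_{|U}=\Ad(E_\sigma)$ for a reduction $\sigma\colon U\to E/P$ to a proper
parabolic subgroup. Since $[\phi,\cdot\,]$ preserves $A^0$, and a parabolic
subalgebra is its own normalizer, $\sigma$ is a Higgs reduction. Finally
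$\deg\sigma^*T_{E/P,X}=\deg(A/A^0)<0$, so $\fE$ is not semistable.
\end{proof}

We can now prove the main result. Conditions (i), (ii) and (iii) are those of
\cite[Thm.~4.7]{BG}.

\begin{thm}\label{main}
For a principal Higgs $G$-bundle $\fE=(E,\phi)$ on $X$, consider the statements
below, in which $P$ ranges over the parabolic subgroups of $G$, and $\chi$ over
the nontrivial dominant characters of $P$.
\begin{itemize}
\item[(i)] Every $L_\chi^*$ is nef on $\fR_P(\fE)$.
\item[(i$'$)] Every $L_\chi^*$ has nonnegative degree on all integral curves of
$\eta(\phi)$.
\item[(ii)] $f^*\fE$ is semistable for every morphism $f\colon C\to X$ from a
smooth projective curve.
\item[(iii)] $\fE$ is semistable, and $c_2(\Ad(E))$ vanishes in $H^4(X,\R)$.
\end{itemize}
Then
\[
\mathrm{(iii)}\ \Rightarrow\ \mathrm{(ii)}\ \Leftrightarrow\ \mathrm{(i')}\
\Rightarrow\ \mathrm{(i)} .
\]
If $X$ is a curve, or if $\phi=0$, then {\rm(i)} also implies {\rm(i$'$)}.
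\end{thm}

\begin{proof}
Assume (iii). Then $\Ad(\fE)$ is semistable by Lemma~\ref{adjoint}, and
$\Delta(\Ad(E))=0$. By Theorem~\ref{vb}, every $f^*\Ad(\fE)=\Ad(f^*\fE)$ is
semistable, and Lemma~\ref{adjoint} gives (ii).

The equivalence of (ii) and (i$'$) is Proposition~\ref{criterion}. The
normalization of a curve in $\fR_P(\fE)$ is an integral curve, so (i$'$) implies
(i).

If $\phi=0$, then $\fR_P(\fE)=E/P$, and (i) is the same as (i$'$). Finally let
$X$ be a curve, assume (i), and let $g$ be an integral curve. If $\pi_P\circ g$
is constant, $g$ maps into a fibre, where $L_\chi^*$ is nef. Otherwise the
differential of $\pi_P\circ g$ is generically invertible, so $g$ maps into
$\fR_P(\fE)$, and (i) applies.
\end{proof}

\begin{remark}
By the last assertion, (ii) holds if and only if (i) holds for all pullbacks of
$\fE$ to curves. This is the form in which (i) is used in the proof of
(i)$\Rightarrow$(ii) in \cite{BG}. Proposition~\ref{counter} below shows that
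(i) for $\fE$ alone does not suffice. The implication (ii)$\Rightarrow$(iii),
which is not claimed in \cite{BG}, is also false in general \cite{Hu}.
\end{remark}

\section{Appendix: Nefness on the schemes of Higgs reductions does not
suffice}\label{appendix}

The example below is not needed for the proof of Theorem~\ref{main}. Its Higgs
field comes from an $\Omega^1$-valued symmetric form on a globally generated
bundle of rank two, a device which Huang \cite{Hu} uses on a different surface.

Let $\Gamma=\{p(x_0,x_1,x_2)=0\}$ be a smooth plane quartic without hyperflexes,
for instance a general one, and set $h=x_3^4-p$. The surface
$\{h=0\}\subset\PP^3$ is smooth and contains no line. Indeed such a line would
miss $o=(0:0:0:1)$, and would project from $o$ onto a line of $\PP^2$ on which
$p$ is a fourth power.

Let $M$ be the total space of $\cO_{\PP^3}(2)$, with fibre coordinate $y$, and
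let $Z=\{y^2=h\}\subset M$. This is a smooth threefold with $K_Z=\cO_Z(-2)$. A
\emph{line} in $Z$ is a curve mapping isomorphically onto a line of $\PP^3$. It
amounts to a pair $(\ell,q)$, where $\ell\subset\PP^3$ is a line and
$q\in H^0(\cO_\ell(2))$ satisfies $q^2=h_{|\ell}$. Note that $q\ne0$. The
Hilbert scheme of lines in $Z$ is finite over the Grassmannian, hence
projective. It receives a morphism
\[
j\colon\Gamma\ni t\longmapsto(\ell_t,x_3^2),
\]
where $\ell_t$ joins $(t:0)$ to $o$. Let $X$ be the connected component
containing $j(\Gamma)$, and let $\cF$ be the globally generated rank two bundle
on $X$ with fibres $H^0(\cO_\ell(1))$. The following description of $X$ goes
back to Welters \cite{We}.

\begin{lemma}
$X$ is a smooth surface, and there is an exact sequence of vector bundles
\begin{equation}\label{cotangent}
0\to\cO_X\xrightarrow{\ q\ }\Sym^2\cF\xrightarrow{\ b\ }\Omega^1_X\to0 .
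\end{equation}
\end{lemma}

\begin{proof}
Let $N$ and $N'$ be the normal bundles of a line $(\ell,q)$ in $Z$ and in $M$.
There are exact sequences
\[
0\to N\to N'\to\cO_\ell(4)\to0,\qquad
0\to\cO_\ell(2)\to N'\to N_{\ell/\PP^3}\to0 ,
\]
and the composite $\cO_\ell(2)\to\cO_\ell(4)$ is multiplication by $2q$. As
$N_{\ell/\PP^3}\simeq\cO_\ell(1)^2$, the second sequence gives
$H^0(N'(-2))=\C$ and $H^1(N'(-2))=0$. The first then gives
\[
0\to H^0(N(-2))\to\C\xrightarrow{\,2q\,}H^0(\cO_\ell(2))\to H^1(N(-2))\to0 .
\]
Since $N$ has rank two, adjunction identifies $N(-2)=N\otimes K_Z$ with
$N^*\otimes K_\ell$. So $H^i(N(-2))=H^{1-i}(N)^*$ by Serre duality. As $q\ne0$,
we find $H^1(N)=0$. Hence $X$ is smooth, with two-dimensional cotangent space
$H^0(N)^*=H^0(\cO_\ell(2))/\C q$. The same sequences on the universal line,
together with relative duality, give \eqref{cotangent}.
\end{proof}

Set $V=\cF\oplus\cF^*$. Let $\phi$ be zero on $\cF^*$, and on $\cF$ let it be
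the morphism $\cF\to\cF^*\otimes\Omega^1_X$ defined by $b$. Then
$\phi\wedge\phi=0$, $\phi$ is traceless, and $\det V$ is trivial. So
$\fV=(V,\phi)$ defines a principal Higgs $SL(4,\C)$-bundle $\fE$.

\begin{prop}\label{counter}
$\fE$ satisfies condition {\rm(i)} of Theorem~\ref{main}, but not condition
{\rm(ii)}.
\end{prop}

\begin{proof}
A morphism from a curve $C$ to $\fR_P(\fE)$ consists of a morphism
$f\colon C\to X$ and a flag of subbundles $W\subset f^*V$ such that
\begin{equation}\label{full}
\phi(W)\subset W\otimes f^*\Omega^1_X .
\end{equation}
For dominant $\chi$, the pullback of $L_\chi$ is a product of nonnegative powers
of the line bundles $\det W$. To prove (i) it is thus enough to show that
\eqref{full} implies $\deg W\le0$.

Let $W_1\subset f^*\cF$ be the projection of $W$, and let $W_2\subset f^*\cF$ be
the annihilator of $W\cap f^*\cF^*$. Then
\[
\deg W=\deg W_1+\deg W_2-\deg f^*\cF .
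\]
Since $\cF$ is globally generated, $\deg f^*\cF\ge0$, and every subsheaf of
$f^*\cF$ has degree at most $\deg f^*\cF$. This settles the case where $W_1$ or
$W_2$ is zero. Suppose that neither is. By \eqref{full}, the product
$W_1W_2\subset\Sym^2f^*\cF$ lies in the kernel of $b$, which is $\cO_C\,q$. A
symmetric algebra has no zero divisors, so $W_1$ and $W_2$ have rank one and
$W_1\otimes W_2\to\cO_C$ is nonzero. Hence $\deg W_1+\deg W_2\le0$, and again
$\deg W\le0$.

Now pull back by $j$. The lines $\ell_t$ are the rulings of the cone over
$\Gamma$, so
\[
j^*\cF=\cO_\Gamma(1)\oplus\cO_\Gamma,\qquad
j^*\cF^*=\cO_\Gamma(-1)\oplus\cO_\Gamma .
\]
The Higgs field of $j^*\fV$ takes values in $\Omega^1_\Gamma=\cO_\Gamma(1)$. Its
component $\cO_\Gamma(1)\to\cO_\Gamma(-1)\otimes\Omega^1_\Gamma=\cO_\Gamma$
vanishes for degree reasons. So the summand $\cO_\Gamma(1)$ of $j^*\cF$ and the
summand $\cO_\Gamma$ of $j^*\cF^*$ span a Higgs subbundle $W$ of $j^*\fV$ of
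degree $4$. The corresponding Higgs reduction pulls the vertical tangent bundle
back to $W^*\otimes(j^*V/W)$, which has degree $-16$. Thus $j^*\fE$ is not
semistable.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} B. Anchouche and I. Biswas, \emph{Einstein--Hermitian connections
on polystable principal bundles over a compact K\"ahler manifold}, Amer. J.
Math. \textbf{123} (2001), 207--228.

\bibitem{AtB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over
Riemann surfaces}, Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983),
523--615.

\bibitem{Bi} I. Biswas, \emph{Parabolic bundles as orbifold bundles}, Duke Math.
J. \textbf{88} (1997), 305--325.

\bibitem{BB} I. Biswas and U. Bruzzo, \emph{On semistable principal bundles over
a complex projective manifold}, Int. Math. Res. Not. IMRN (2008).

\bibitem{BG} U. Bruzzo and B. Gra\~na Otero, \emph{Semistable and numerically
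effective principal (Higgs) bundles}, Adv. Math. \textbf{226} (2011),
3655--3676; arXiv:0905.2870.

\bibitem{BG2} U. Bruzzo and B. Gra\~na Otero, \emph{Rank 3 curve semistable
Higgs bundles: the nilpotent case}, arXiv:2610.32900.

\bibitem{BH} U. Bruzzo and D. Hern\'andez Ruip\'erez, \emph{Semistability vs.\
nefness for (Higgs) vector bundles}, Differential Geom. Appl. \textbf{24}
(2006), 403--416.

\bibitem{Fr} R. Friedman, \emph{Algebraic surfaces and holomorphic vector
bundles}, Springer, 1998.

\bibitem{GKPT} D. Greb, S. Kebekus, T. Peternell and B. Taji, \emph{The
Miyaoka--Yau inequality and uniformisation of canonical models}, Ann. Sci. \'Ec.
Norm. Sup\'er. \textbf{52} (2019), 1487--1535.

\bibitem{Hu} P. Huang, \emph{A counterexample to the curve semistability
conjecture for Higgs bundles}, arXiv:2608.22448.

\bibitem{HL} D. Huybrechts and M. Lehn, \emph{The geometry of moduli spaces of
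sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem{La1} A. Langer, \emph{Bogomolov's inequality for Higgs sheaves in
positive characteristic}, Invent. Math. \textbf{199} (2015), 889--920.

\bibitem{La2} A. Langer, \emph{Nearby cycles and semipositivity in positive
characteristic}, J. Eur. Math. Soc. \textbf{24} (2022), 3829--3872.

\bibitem{Mi} Y. Miyaoka, \emph{The Chern classes and Kodaira dimension of a
minimal variety}, in Algebraic geometry, Sendai 1985, Adv. Stud. Pure Math.
\textbf{10} (1987), 449--476.

\bibitem{Mo} A. Moriwaki, \emph{Relative Bogomolov's inequality and the cone of
positive divisors on the moduli space of stable curves}, J. Amer. Math. Soc.
\textbf{11} (1998), 569--600.

\bibitem{Ra} A. Ramanathan, \emph{Stable principal bundles on a compact Riemann
surface}, Math. Ann. \textbf{213} (1975), 129--152.

\bibitem{Si1} C. T. Simpson, \emph{Constructing variations of Hodge structure
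using Yang--Mills theory and applications to uniformization}, J. Amer. Math.
Soc. \textbf{1} (1988), 867--918.

\bibitem{Si2} C. T. Simpson, \emph{Higgs bundles and local systems}, Publ. Math.
Inst. Hautes \'Etudes Sci. \textbf{75} (1992), 5--95.

\bibitem{We} G. E. Welters, \emph{Abel--Jacobi isogenies for certain types of
Fano threefolds}, Mathematical Centre Tracts \textbf{141}, Amsterdam, 1981.

\end{thebibliography}
\end{document}
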